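\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sym}{\operatorname{Sym}^2}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title[Nonvanishing in Thin Families via Galois Conjugation]{\textbf{Nonvanishing in Thin Families of Automorphic $L$-Functions via Galois Conjugation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
{\small \textsc{Abstract.} We study the central values $L(\frac12,f\otimes\chi)$ as $f$ runs over the newforms of level $q$ and central character $\overline{\chi}^2$. When the root number is $+1$, the one-level density shows under GRH that a quarter of them are nonzero. We obtain a larger proportion unconditionally, for every $\chi$ of order at least $q^{1/3+\varepsilon}$. It approaches $1/3$ for characters of order near $q$, and $3/7$ for all primitive characters modulo a high prime power. For coset families modulo a high prime power it approaches the Iwaniec--Sarnak proportion $1/2$, however small the coset is. The proof rests on the fact that Galois conjugate families contain equally many nonzero values, so that a long mollifier only has to work on average over the conjugates.}

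\section{Introduction}

\subsection{Background}
Fix an even integer $\kappa\ge2$, and let $q$ be odd. We call a Dirichlet character $\chi$ modulo $q$ \emph{admissible} if $\chi^2$ is primitive. Writing $\mathcal{H}_\kappa(q,\overline{\chi}^2)$ for the normalized newforms of weight $\kappa$, level $q$ and central character $\overline{\chi}^2$, we attach to such a character the \emph{thin family}
\begin{equation}
\F_\kappa(q,\chi)=\{f\otimes\chi: f\in\mathcal{H}_\kappa(q,\overline{\chi}^2)\}.
\end{equation}
It consists of $q^{1+o(1)}$ newforms of level $q^2$ and trivial central character. They share the root number $i^\kappa\chi(-1)$, which we write as $(-1)^r$ with $r\in\{0,1\}$ (see \cite{PY} and \cite{Kr}). For any family $\F$, let
\begin{equation}
p_r(\F)=\frac{\#\{F\in\F:\operatorname{ord}_{s=\frac12}L(s,F)=r\}}{\#\F}.
\end{equation}
The Katz--Sarnak density conjecture predicts that $p_r(\F_\kappa(q,\chi))\to1$ as $q\to\infty$.

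For the family of all even newforms of a large prime level, Iwaniec and Sarnak \cite{IS} obtained the nonvanishing proportion $\frac12$, and \cite{BF2} treats prime power levels. Under the Generalized Riemann Hypothesis (GRH), the proportion $\frac9{16}$ was obtained in \cite{ILS}. The weight aspect counterpart of a thin family is the set of eigenforms of level 1 and a single weight. There the mollifier of \cite{BF1} gives $\frac15$, and the one-level density of \cite{ILS} gives $\frac14$ under GRH.

Petrow and Young \cite{PY}, \cite{PY2} used the thin families to prove the Weyl bound for Dirichlet $L$-functions, and Mujdei \cite{Mu} has evaluated their cubic moment after a short average over $\chi$. Their low-lying zeros were studied by Kroesche \cite{Kr}. Assuming GRH and counting with Petersson weights, he found the proportions $p_0\ge\frac14-\varepsilon$ and $p_1\ge\frac34-\varepsilon$. For $q=p^k$ with $p$ prime, $1\le j<k$, $\psi$ admissible and $\epsilon=\pm1$, he also introduced the \emph{coset family}
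\begin{equation}
\F_{\kappa,\epsilon}(q,p^j,\psi)=\bigcup_{\substack{\chi\in\psi\widehat{G}_{p^j}\\ \chi(-1)=\epsilon}}\F_\kappa(q,\chi),\label{cosetdef}
\end{equation}
where $\widehat{G}_{p^j}$ is the group of characters modulo $p^j$. In the even case his conditional proportion for this family is $\big(1-\frac{k}{2(j+k)}\big)^2$, which tends to $\frac14$ as $j/k\to0$. These deductions need GRH for $L(s,F)$ itself, so they would not become unconditional from the result for Dirichlet $L$-functions announced in \cite{Al}. We do not use that result.

\subsection{Statement of Results}
All our results are unconditional, and they count forms without weights. We begin with an individual thin family to an arbitrary odd modulus.

\begin{theorem}[Nonvanishing in the Thin Family]\label{thin}
Let $0<\alpha<1$ and $\varepsilon>0$, and let $q$ be sufficiently large in terms of $\kappa$, $\alpha$ and $\varepsilon$. Let $\chi$ be any admissible character modulo $q$ of order at least $q^\alpha$, and put $\F=\F_\kappa(q,\chi)$. If $r=0$, then
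\begin{equation}
p_0(\F)\ge\frac{1+\alpha}{5+\alpha}-\varepsilon.
\end{equation}
If $r=1$ and $\kappa=2$, then $p_1(\F)\ge1-\big(\frac4{5+\alpha}\big)^3-\varepsilon$.
\end{theorem}

Section \ref{thinsection} contains the proof.

\begin{remark}
The bound for $p_0$ passes the conditional value $\frac14$ when $\alpha>\frac13$, and tends to $\frac13$ as $\alpha\to1$. For prime $q$, at most $q^{\alpha+o(1)}$ characters have order below $q^\alpha$. The families of \cite{Kr} with an additional quadratic twist $\eta$ are included, on replacing $\chi$ by $\chi\eta$.
\end{remark}

Modulo a proper prime power, every admissible character has large order. For $q=p^2$, Theorem \ref{thin} gives $\frac3{11}$ for all of them. For higher powers we can do better.

\begin{theorem}[Nonvanishing for Prime Power Moduli]\label{power}
Let $q=p^k$ with $k\ge3$ be sufficiently large in terms of $\kappa$ and $\varepsilon$. Let $\chi$ be any primitive character modulo $q$, and put $\F=\F_\kappa(q,\chi)$. If $r=0$, then
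\begin{equation}
p_0(\F)\ge\frac{3k-3}{7k-3}-\varepsilon.
\end{equation}
If $r=1$ and $\kappa=2$, then $p_1(\F)\ge1-\big(\frac{4k}{7k-3}\big)^3-\varepsilon$.
\end{theorem}

\begin{theorem}[Nonvanishing in the Coset Family]\label{coset}
Let $q=p^k$ be sufficiently large in terms of $\kappa$ and $\varepsilon$, let $1\le j<k$, and put $\F=\F_{\kappa,\epsilon}(q,p^j,\psi)$. If $i^\kappa\epsilon=1$, then
\begin{equation}
p_0(\F)\ge\frac{2k-1}{4k-1}-\varepsilon.
\end{equation}
If $i^\kappa\epsilon=-1$ and $\kappa=2$, then $p_1(\F)\ge1-\big(\frac{2k}{4k-1}\big)^3-\varepsilon$.
\end{theorem}

Both proofs are in Section \ref{cosetsection}.

\begin{remark}
These statements are uniform in $p$ and $k$, and the bounds do not involve $j$. As $k\to\infty$, the bounds of Theorem \ref{coset} tend to $\frac12$ and $\frac78$, the proportions found for a full prime level in \cite{IS} and \cite{KMV}. For $p=3$ and $j=1$ the coset family is a single thin family. Thus every even thin family modulo $3^k$ has $p_0\ge\frac12-o(1)$.
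\end{remark}

The conditional proportions $\frac14$ and $\frac34$ add up to exactly 1, so they just fail to give simultaneous nonvanishing in two families of opposite sign. Ours can add up to more.

\begin{corollary}\label{simul}
Let $\eta$ be an odd quadratic character modulo $q$, and let $\chi$ be admissible. Suppose that $\chi$ has order at least $q^{7/8}$, or that $q=p^k$ with $k\ge3$. If $q$ is sufficiently large, then $L(s,F)L(s,F\otimes\eta)$ has a simple zero at $s=\frac12$ for at least $\frac1{500}$ of the forms $F\in\F_2(q,\chi)$.
\end{corollary}

\begin{remark}
Our results concern the central point only, and do not enlarge the support of the one-level density. They say nothing about characters of order $q^{o(1)}$. The restriction to weight 2 in the odd case comes solely from Lemma \ref{galois}.
\end{remark}

\subsection{Galois Conjugation}
A mollifier of length $q^\Delta$ yields the proportion $1-(1+\Delta)^{-2r-1}$, and the three theorems correspond to
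\begin{equation}
\Delta=\frac{1+\alpha}4,\qquad \Delta=\frac34\Big(1-\frac1k\Big),\qquad \Delta=1-\frac1{2k}.\label{lengths}
\end{equation}
For a single thin family such lengths appear to be out of reach: heuristically, an amplifier with $\Delta>\frac13$ would improve on the Weyl bound. We therefore never evaluate the mollified moments of the given family. The following lemma lets us replace it by the union of its conjugates.

\begin{lemma}\label{galois}
Suppose that $r=0$ or $\kappa=2$, and let $\sigma\in\operatorname{Aut}(\mathbb{C})$. Then $\F_\kappa(q,\chi)$ and $\F_\kappa(q,\chi^\sigma)$ have the same cardinality and the same value of $p_r$.
\end{lemma}

\begin{proof}
Applying $\sigma$ to Fourier coefficients gives a bijection $F\mapsto F^\sigma$ between the two families, and $\chi^\sigma(-1)=\chi(-1)$. By Theorem 1 of \cite{Sh}, $L(\frac12,F)\ne0$ if and only if $L(\frac12,F^\sigma)\ne0$. By Corollary V.1.3 of \cite{GZ}, a newform of weight 2 and trivial character has a simple central zero if and only if its conjugates do.
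\end{proof}

\begin{remark}
Galois averaging goes back to Rohrlich \cite{Ro} and Chinta \cite{Ch}, who twist one fixed form. In our setting conjugation moves $f$ as well as $\chi$, and nothing is known about the resulting permutation of forms. Only the number of vanishing values is transferred.
\end{remark}

\subsection{The Weight Function}
For $F=f\otimes\chi$, let $w(F)=\Gamma(\kappa-1)(4\pi)^{1-\kappa}\|f\|^{-2}$, where $\|f\|$ is the unnormalized Petersson norm on $\Gamma_0(q)\backslash\mathbb{H}$. For a function $X$ of $F$ and a set $S$ of admissible characters, put
\begin{equation}
\E_\chi[X]=\sum_{F\in\F_\kappa(q,\chi)}w(F)X(F),\qquad \E_S[X]=\frac1{\#S}\sum_{\chi\in S}\E_\chi[X].
\end{equation}
Conjugation does not preserve these weights, so they must be removed. Let $A(F)$ be the value $L(1,\Sym F)$ without its Euler factors at primes dividing $q$. Let $A_P(F)$ be the product of its Euler factors at the primes $p\le P$ with $p\nmid q$. Since $|\lambda_f(p)|=1$ for $p\mid q$, the Rankin--Selberg method gives
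\begin{equation}
w(F)A(F)=\frac{12}{(\kappa-1)[\Gamma_0(1):\Gamma_0(q)]}\prod_{p\nmid q}(1-p^{-2})^{-1},\label{rankin}
\end{equation}
which depends on neither $F$ nor $\chi$.

\begin{lemma}\label{weights}
We have
\begin{equation}
\lim_{P\to\infty}\ \limsup_{q\to\infty}\ \max_\chi\ \E_\chi\big[|A-A_P|\big]=0,
\end{equation}
where $\chi$ runs over the admissible characters modulo $q$.
\end{lemma}

We prove this in Section \ref{weightsection}.

\subsection{The Character Sums}
For an integer matrix $\gamma=\mat abcd$ whose determinant is prime to $q$, define
\begin{equation}
\K_\chi(\gamma)=\sum_{y\bmod q}\chi\big((ay+b)(cy+d)\big)\overline{\chi}(y\det\gamma),\qquad H(\gamma)=|ad|+|bc|.
\end{equation}
We call $\gamma$ \emph{regular} if $abcd\ne0$. A \emph{sequence of length $L$} is a function $\xi$ with $|\xi(\gamma)|\le1/H(\gamma)$, supported on the regular matrices with
\begin{equation}
1\le\det\gamma\le L,\qquad(\det\gamma,q)=1,\qquad H(\gamma)\le q^{601}.
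\end{equation}
The error term in the mollified second moment will have the shape
\begin{equation}
E_\chi(\xi)=\frac1q\sum_\gamma\xi(\gamma)\K_\chi(\gamma),
\end{equation}
where $\xi$ has length $q^{2\Delta}$ and does not depend on $\chi$. The next lemma shows that it can be large for only a few characters.

\begin{lemma}\label{meansquare}
For any sequence $\xi$ of length $L$,
\begin{equation}
\sum_{\chi\ \mathrm{admissible}}|E_\chi(\xi)|^2\ll q^\varepsilon\Big(1+\frac{L^2}q\Big).
\end{equation}
\end{lemma}

Its proof, by Schur orthogonality on $\mathrm{PGL}_2(\mathbb{Z}/q\mathbb{Z})$, occupies Section \ref{schursection}.

\section{Preliminaries and Notation}
\stepcounter{subsection}

\begin{itemize}
\item Implied constants may depend on $\kappa$ and $\varepsilon$. In exponents, $\varepsilon$ is an arbitrarily small positive number that may change from line to line. We write $e(x)=e^{2\pi ix}$ and $d^\times y=dy/y$.

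\item The number of primes dividing $q$ is $\omega(q)$, the Ramanujan sum is $c_q(b)$, and $\zeta_q(s)=\prod_{p\nmid q}(1-p^{-s})^{-1}$.

\item If $\chi$ is primitive with Gauss sum $\tau(\chi)$, then
\begin{equation}
\sum_{n\bmod qv}\chi(n)e\Big(\frac{nm}{qv}\Big)=\begin{cases}v\,\tau(\chi)\overline{\chi}(m/v)&(v\mid m),\\0&(v\nmid m).\end{cases}\label{gauss}
\end{equation}

\item The normalized \textbf{Hecke eigenvalues} of $F\in\F_\kappa(q,\chi)$ are denoted $\lambda(n)$. They are real, vanish unless $(n,q)=1$, and satisfy $|\lambda(p)|\le2$ and
\begin{equation}
\lambda(m)\lambda(n)=\sum_{t\mid(m,n),\ (t,q)=1}\lambda(mn/t^2).\label{hecke}
\end{equation}

\item For $(n,q)=1$, the \textbf{Petersson formula} for $\mathcal{H}_\kappa(q,\overline{\chi}^2)$ reads
\begin{equation}
\E_\chi[\lambda(m)\lambda(n)]=\delta_{m=n}+2\pi i^{-\kappa}\sum_{v\ge1}\frac{T(m,n;qv)}{qv}J_{\kappa-1}\Big(\frac{4\pi\sqrt{mn}}{qv}\Big),\label{petersson}
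\end{equation}
where
\begin{equation}
T(m,n;qv)=\chi(m)\overline{\chi}(n)\sum_{\substack{x\bmod qv\\(x,qv)=1}}\chi^2(x)e\Big(\frac{mx+n\overline{x}}{qv}\Big).
\end{equation}

\item Chapter 9 of \cite{KL} gives $T(m,n;qv)\ll(m,n)^{1/2}q^{1/2}(qv)^{1/2+\varepsilon}$. As $J_{\kappa-1}(x)\ll x$, the term indexed by $v$ in \eqref{petersson} is
\begin{equation}
O\big((m,n)^{1/2}(mn)^{1/2}q^{-1+\varepsilon}v^{-4/3}\big).\label{tail}
\end{equation}

\item If $W$ is a continuous function of finitely many $\lambda(p)$ with $p\nmid q$, then $\langle W\rangle$ is its mean for the product of the Sato--Tate measures. By \eqref{tail} and polynomial approximation, $\E_\chi[W]=\langle W\rangle+o(1)$ for fixed $W$, uniformly in $\chi$.

\item Let $g(x)=(2\pi x)^{\kappa/2}e^{-2\pi x}/\Gamma(\frac\kappa2)$. Its Mellin transform $\widetilde g$ has $\widetilde g(0)=1$. Put
\begin{equation}
\Phi(y)=\sum_{n\ge1}\frac{\lambda(n)}{\sqrt n}g\Big(\frac{ny}q\Big),\qquad\Lambda(s)=\int_0^\infty\Phi(y)y^s\,d^\times y=q^s\widetilde g(s)L(\tfrac12+s,F).
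\end{equation}
The \textbf{functional equation} is $\Phi(1/y)=(-1)^r\Phi(y)$, and $\Phi(y)\ll e^{-y/q}$ for $y\ge q$.

\item We will use the following \textbf{counting principle} for the support of a sequence of length $L$. It splits into $O(\log q)$ ranges $X\le H(\gamma)<2X$. In each range, $\gamma$ is determined up to $O(q^\varepsilon)$ possibilities by the two integers
\begin{equation}
\ell=\det\gamma\le L_X:=\min(L,2X)\qquad\text{and}\qquad n=ad,\quad0<|n|<2X.\label{counting}
\end{equation}
This is the divisor bound, and it holds equally with $n=bc$.
\end{itemize}

\section{The Mollified Moments}

\subsection{A Criterion for Nonvanishing}
The three theorems will all be deduced from one proposition.

\begin{proposition}\label{criterion}
Let $0<\Delta<1$ and $\delta,\varepsilon>0$, and let $q$ be sufficiently large in terms of these and $\kappa$. Let $S$ be a nonempty set of admissible characters with a common value of $r$. Suppose that
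\begin{equation}
\Big|\frac1{\#S}\sum_{\chi\in S}E_\chi(\xi)\Big|\le q^{-\delta}\label{hypothesis}
\end{equation}
for every sequence $\xi$ of length $q^{2\Delta}$. Then among the pairs $(\chi,F)$ with $\chi\in S$ and $F\in\F_\kappa(q,\chi)$, those with $L^{(r)}(\frac12,F)=0$ form a proportion at most $(1+\Delta)^{-2r-1}+\varepsilon$.
\end{proposition}

We need formulas for the first two moments twisted by a polynomial
\begin{equation}
R=\sum_{\ell\le L,\ (\ell,q)=1}x_\ell\frac{\lambda(\ell)}{\sqrt\ell},\qquad|x_\ell|\le1.\label{poly}
\end{equation}

\begin{lemma}\label{first}
If $L\le q^\Delta$ with $\Delta<1$ fixed, and $|s|\le1/\log q$, then
\begin{equation}
\E_\chi[R\Lambda(s)]=\sum_\ell\frac{x_\ell}\ell\sum_\pm(\pm1)^r\Big(\frac q\ell\Big)^{\pm s}\widetilde g(\pm s)+O\big(q^\varepsilon(L/q)^{1/2}\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{second}
Let $q$ be large, $L\le q^2$ and $|s_1|,|s_2|\le1/\log q$, with $s_1\ne\pm s_2$. There is a sequence $\xi$ of length $L$, independent of $\chi$, such that
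\begin{equation}
\E_\chi[R\Lambda(s_1)\Lambda(s_2)]=\sum_\ell\frac{x_\ell}\ell\sum_{e_1,e_2=\pm1}(e_1e_2)^rZ_\ell(e_1s_1,e_2s_2)+(\log q)^3E_\chi(\xi)+O(q^{-5}),
\end{equation}
where
\begin{equation}
Z_\ell(s_1,s_2)=q^{s_1+s_2}\widetilde g(s_1)\widetilde g(s_2)\zeta_q(1+s_1+s_2)\sum_{ad=\ell}a^{-s_1}d^{-s_2}.
\end{equation}
\end{lemma}

\begin{remark}
Lemma \ref{second} is a thin family version of Kuznetsov's convolution formula, for which see \cite{BF1}. The division into regular and degenerate matrices is that of the relative trace formula, as in \cite{WYZ}. Starting from \eqref{petersson} lets us include weight 2.
\end{remark}

Now fix a smooth real function $h$ with compact support in $(0,\Delta)$. Choose $\Psi\in C_c^\infty(\mathbb{R})$ with $\Psi(x)=\int_x^\infty(t-x)h(t)\,dt$ for $x\ge0$, so that $\Psi''=h$ there. Define $\mu_F$ by $\sum\mu_F(m)m^{-s}=L(s,F)^{-1}$, and set
\begin{equation}
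M=-\sum_{m\ge1}\frac{\mu_F(m)}{\sqrt m}\Psi'\Big(\frac{\log m}{\log q}\Big),\qquad\mathcal{X}=\frac{\Lambda^{(r)}(0)}{(\log q)^r}M.
\end{equation}
Thus $\mathcal{X}$ is real, and it vanishes whenever $L^{(r)}(\frac12,F)$ does.

\begin{lemma}\label{mollified}
Assume \eqref{hypothesis}, and let $W$ be a fixed real polynomial in finitely many $\lambda(p)$ with $p\nmid q$. Then
\begin{equation}
\E_S\big[W(1-\mathcal{X})^2\big]=\langle W\rangle\bigg[\Big(1-\int_0^\Delta(1+x)^rh(x)\,dx\Big)^2+\frac1{2r+1}\int_0^\Delta h(x)^2\,dx\bigg]+o(1).\label{variance}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{criterion}]
Put $\beta=(1+\Delta)^{-2r-1}$. For $h(x)=(2r+1)\beta(1+x)^r$, the bracket in \eqref{variance} equals $\beta^2+\beta(1-\beta)=\beta$. Approximating this function in $L^2(0,\Delta)$, we choose a permissible $h$ for which the bracket is at most $\beta+\varepsilon$.

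Let $V$ be the indicator function of the condition $L^{(r)}(\frac12,F)=0$. By \eqref{rankin}, the proportion to be bounded is $\E_S[VA]/\E_S[A]$. Use Lemma \ref{weights} to fix $P$ such that $\E_S[|A-A_P|]\le\varepsilon$ for large $q$. Then choose a polynomial $W$ with $A_P\le W\le A_P+\varepsilon$ whenever all $|\lambda(p)|\le2$. Finitely many polynomials suffice as $q$ varies. Since $V\le(1-\mathcal{X})^2$ and $A_P>0$,
\begin{equation}
\frac{\E_S[VA]}{\E_S[A]}\le\frac{\E_S[W(1-\mathcal{X})^2]+\varepsilon}{\E_S[A_P]-\varepsilon}\le\frac{(\langle A_P\rangle+\varepsilon)(\beta+\varepsilon)+\varepsilon+o(1)}{\langle A_P\rangle-\varepsilon+o(1)}.
\end{equation}
Each Euler factor of $A_P$ has mean $(1-p^{-2})^{-1}$, so $\langle A_P\rangle\ge1$. The right side is therefore $\beta+O(\varepsilon)$.
\end{proof}

It remains to establish Lemmas \ref{first}, \ref{second} and \ref{mollified}.

\subsection{Proof of Lemma \ref{first}}
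The functional equation gives $\Lambda(s)=\sum_nb_n\lambda(n)/\sqrt n$, where
\begin{equation}
b_n=\sum_\pm(\pm1)^r\int_1^\infty g\Big(\frac{ny}q\Big)y^{\pm s}\,d^\times y\ll\log q.
\end{equation}
The terms with $n>N=q^{1+\varepsilon}$ are negligible, and we may assume $LN\le q^2$. Apply \eqref{petersson}. The diagonal is $\sum x_\ell b_\ell/\ell$. Since $g(x)\ll x$, extending the integral in $b_\ell$ down to 0 changes it by $O(\ell/q)$. This produces the main term, with error $O(L/q)$.

Off the diagonal, \eqref{tail} lets us discard $v>q^{100}$. For any complex numbers $\alpha_\ell$ and $\beta_n$, Cauchy's inequality and the orthogonality of additive characters give
\begin{equation}
\Big|\sum_{\ell\le L}\sum_{n\le N}\alpha_\ell\beta_nT(n,\ell;qv)\Big|\le(qv+L)^{1/2}(qv+N)^{1/2}\|\alpha\|_2\|\beta\|_2.
\end{equation}
The argument of the Bessel function is bounded, so its power series separates $\ell$ from $n$ and contributes a factor $O(\sqrt{LN}/qv)$. The off-diagonal terms thus total $O\big(q^\varepsilon\sum_{v\le q^{100}}\sqrt{LN}/qv\big)$, as required. \qed

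\subsection{Proof of Lemma \ref{second}}
Put $Y=q^{20}$ and $C=q^{200}$, and let $\ell\le q^2$ be prime to $q$. Let $\mathcal{M}_\ell$ be the set of integer matrices $\gamma=\mat abcd$ of determinant $\ell$, taken up to sign. With $C_\kappa=\Gamma(\kappa)/\Gamma(\frac\kappa2)^2$, define
\begin{equation}
k_\gamma(y_1,y_2)=C_\kappa\bigg(\frac{\sqrt{\ell y_1y_2}}{dy_1+ay_2+i(b-cy_1y_2)}\bigg)^\kappa,\qquad B_\gamma(y_1,y_2)=\frac{\K_\chi(\gamma)}qk_\gamma(y_1,y_2).
\end{equation}

\begin{lemma}\label{kernel}
For $y_1,y_2\in[1/Y,Y]$,
\begin{equation}
\sqrt\ell\,\E_\chi[\lambda(\ell)\Phi(y_1)\Phi(y_2)]=\sum_{\gamma\in\mathcal{M}_\ell,\ |c|\le C}B_\gamma(y_1,y_2)+O(q^{-15}).\label{kernelformula}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hecke},
\begin{equation}
\Phi(y_1)\Phi(y_2)=\sum_{(t,q)=1}\frac1t\sum_{n_1,n_2\ge1}\frac{\lambda(n_1n_2)}{\sqrt{n_1n_2}}g\Big(\frac{tn_1y_1}q\Big)g\Big(\frac{tn_2y_2}q\Big).
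\end{equation}
We apply \eqref{petersson} with $(m,n)=(n_1n_2,\ell)$. The diagonal contributes $\sum_{ad=\ell}D(dy_1,ay_2)$ to the left side of \eqref{kernelformula}, where by Poisson summation
\begin{equation}
D(x_1,x_2):=\sum_{(t,q)=1}\frac1tg\Big(\frac{tx_1}q\Big)g\Big(\frac{tx_2}q\Big)=\frac{C_\kappa}q\sum_{b\in\mathbb{Z}}c_q(b)\bigg(\frac{\sqrt{x_1x_2}}{x_1+x_2+ib}\bigg)^\kappa.\label{ddef}
\end{equation}
If $c=0$, then $\K_\chi(\gamma)=\sum_{(y,q)=1}\chi(1+by)$, which equals $c_q(b)$ by \eqref{gauss}. So the diagonal accounts exactly for the matrices with $c=0$.

By \eqref{tail} and the bound $\sum_ng(nx)\ll1/x$, the off-diagonal terms with $tv>C$ contribute $O(\ell^{3/2}q^2Y^2C^{-1/3})$, which is acceptable. For $tv\le C$, apply Poisson summation to $n_1$ and $n_2$ modulo $qv$. The contribution of these terms becomes
\begin{equation}
2\pi i^{-\kappa}\sqrt\ell\sum_{\substack{tv\le C\\(t,q)=1}}\frac1{t(qv)^2}\sum_{a,d\in\mathbb{Z}}G(a,d)I(a,d),\label{poisson}
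\end{equation}
where
\begin{align}
G(a,d)&=\sum_{n_1,n_2\bmod qv}T(n_1n_2,\ell;qv)e\Big(\frac{an_1+dn_2}{qv}\Big),\\
I(a,d)&=\int_0^\infty\!\!\int_0^\infty g(tvx_1y_1)g(tvx_2y_2)J_{\kappa-1}\big(4\pi\sqrt{\ell x_1x_2}\big)e(-ax_1-dx_2)\frac{dx_1\,dx_2}{\sqrt{x_1x_2}}.
\end{align}

To evaluate $I$, integrate the Bessel series term by term when the $y_i$ are large, and continue analytically in the $y_i$. This gives
\begin{equation}
I(a,d)=\frac{C_\kappa}{2\pi\sqrt\ell}\bigg(\frac{tv\sqrt{\ell y_1y_2}}{(tvy_1+ia)(tvy_2+id)+\ell}\bigg)^\kappa.\label{ieval}
\end{equation}
The expression is absolutely summable over $(a,d)$. The function being transformed, extended by zero, is continuous and decays exponentially. Hence the use of Poisson summation is justified.

To evaluate $G$, open the sum $T$, replace $n_1$ by $n_1\overline{x}$, and then replace $x$ by $\overline{x}$:
\begin{equation}
G(a,d)=\overline{\chi}(\ell)\sum_{\substack{x\bmod qv\\(x,v)=1}}\overline{\chi}(x)\sum_{n_1,n_2\bmod qv}\chi(n_1n_2)e\Big(\frac{n_2(n_1+d)+x(\ell+an_1)}{qv}\Big).
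\end{equation}
By \eqref{gauss}, the sum over $n_2$ forces $n_1=vy-d$ with $y$ running modulo $q$, and then it equals $v\tau(\chi)\overline{\chi}(y)$. Put $m=\ell-ad+avy$. Removing the condition $(x,v)=1$ by M\"obius inversion and using \eqref{gauss} again, the sum over $x$ equals
\begin{equation}
\tau(\overline{\chi})\sum_{cu=v,\ c\mid m}c\,\mu(u)\overline{\chi}(u)\chi(m/c).
\end{equation}
Here $c\mid m$ means that $b=(ad-\ell)/c$ is an integer, and then $m/c=auy-b$ and $n_1=cuy-d$. Only $u$ prime to $q$ contribute. Replacing $y$ by $-\overline{u}y$ and using $\tau(\chi)\tau(\overline{\chi})=\chi(-1)q$, we find
\begin{equation}
G(a,d)=qv\sum_{\substack{cu=v,\ (u,q)=1\\c\mid ad-\ell}}c\,\mu(u)\K_\chi\mat abcd.\label{geval}
\end{equation}

After inserting \eqref{ieval} and \eqref{geval} in \eqref{poisson}, the summand is $\mu(u)$ times a function of $a$, $c$, $d$ and the product $tu$. The remaining conditions on $t$ and $u$ are $(tu,q)=1$ and $ctu\le C$. Consequently only $t=u=1$ survives, and what is left is the sum of $B_\gamma(y_1,y_2)$ over $1\le c\le C$.
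\end{proof}

We multiply \eqref{kernelformula} by $y_1^{s_1}y_2^{s_2}$, which is bounded, and integrate over $[1/Y,Y]^2$ against $d^\times y_1\,d^\times y_2$. Up to a negligible error, the left side becomes $\sqrt\ell\,\E_\chi[\lambda(\ell)\Lambda(s_1)\Lambda(s_2)]$. On the right we use the identity
\begin{equation}
|dy_1+ay_2+i(b-cy_1y_2)|^2=d^2y_1^2+a^2y_2^2+b^2+c^2y_1^2y_2^2+2\ell y_1y_2.
\end{equation}
It shows that on the region of integration,
\begin{equation}
k_\gamma(y_1,y_2)\ll\min\Big(\frac\ell{H(\gamma)},\frac{\ell Y^2}{b^2+c^2}\Big).\label{kbound}
\end{equation}

\emph{Regular matrices.} Given $b$ and $c$, there are $O(|\ell bc|^\varepsilon)$ choices of $a$ and $d$. So \eqref{kbound} shows that the terms with $|b|>C^2$ contribute $O(q^{-15})$. The others have $H(\gamma)\le q^{601}$, and for them we set
\begin{equation}
\xi(\gamma)=\frac{x_\ell}{\ell(\log q)^3}\iint_{[1/Y,Y]^2}k_\gamma(y_1,y_2)y_1^{s_1}y_2^{s_2}\,d^\times y_1\,d^\times y_2,
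\end{equation}
taking the representative with $c>0$. By \eqref{kbound}, this defines a sequence of length $L$ once $q$ is large. It does not involve $\chi$.

\emph{Degenerate matrices.} A matrix with $abcd=0$ and $|c|>C$ has $b=0$. By \eqref{kbound}, we may therefore drop the condition $|c|\le C$. For $\iota=\mat0{-1}10$, the definitions give $\K_\chi(\iota\gamma)=\K_\chi(\gamma\iota)=\chi(-1)\K_\chi(\gamma)$, and then
\begin{equation}
B_{\iota\gamma}(y_1,y_2)=(-1)^rB_\gamma(1/y_1,y_2),\qquad B_{\gamma\iota}(y_1,y_2)=(-1)^rB_\gamma(y_1,1/y_2).\label{symmetry}
\end{equation}
Let $\mathcal{P}(y_1,y_2)$ be the sum of $B_\gamma(y_1,y_2)$ over the matrices with $bc=0$. By \eqref{symmetry}, the sum over those with $ad=0$ is $(-1)^r\mathcal{P}(y_1,1/y_2)$. Also $\mathcal{P}(y_1,y_2)=\mathcal{P}(1/y_1,1/y_2)$, and
\begin{equation}
\mathcal{P}(y_1,y_2)=\sum_{ad=\ell}\big[D(dy_1,ay_2)+D^*(a/y_1,d/y_2)\big],\label{pdef}
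\end{equation}
where $D^*$ is \eqref{ddef} with the term $b=0$ omitted. Write
\begin{equation}
D(x_1,x_2)=C_\kappa\Big(\frac{\sqrt{x_1x_2}}{x_1+x_2}\Big)^\kappa\Theta(x_1+x_2).
\end{equation}
Then $D^*$ has the same form with $\Theta^*=\Theta-\varphi(q)/q$. The two expressions in \eqref{ddef} give $\Theta(x)\ll\min(1,q/x)$ and $\Theta^*(x)\ll x$. Each bracket in \eqref{pdef} is therefore
\begin{equation}
\ll\ell\,\frac{\min(y_1,y_2)}{\max(y_1,y_2)}\cdot\frac{q^2}{\min(y_1,y_2)}.
\end{equation}
By symmetry $\mathcal{P}(y_1,y_2)\ll q^5/\max(y_1^{\pm1},y_2^{\pm1})$, so we may extend the integration to $(0,\infty)^2$ at a cost of $O(q^{-10})$.

When $\Re(s_1+s_2)>0$, the terms $D$ in \eqref{pdef} integrate to $Z_\ell(s_1,s_2)$. The Mellin transform of $\Theta^*$ in $-1<\Re(s)<0$ continues that of $\Theta$ in $\Re(s)>0$, since both equal
\begin{equation}
\int_0^1\Theta^*(x)x^s\,d^\times x+\int_1^\infty\Theta(x)x^s\,d^\times x+\frac{\varphi(q)}{qs}.
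\end{equation}
Hence the terms $D^*$ integrate to $Z_\ell(-s_1,-s_2)$. By analytic continuation, the Mellin transform of $\mathcal{P}$ is $Z_\ell(s_1,s_2)+Z_\ell(-s_1,-s_2)$ for all small $s_1,s_2$. The matrices with $ad=0$ supply the other two main terms. Multiplying by $x_\ell/\ell$ and summing over $\ell$ proves Lemma \ref{second}. \qed

\subsection{Proof of Lemma \ref{mollified}}
The main terms are those familiar from \cite{KMV}. We compute them by the Fourier method used for sieve weights in Appendix D of \cite{GT}, which keeps track of $W$ and is uniform in $q$.

By \eqref{hecke}, the polynomials $WM$ and $WM^2$ are $O(q^\varepsilon)$ times polynomials of the form \eqref{poly}, with $L=q^\Delta$ and $L=q^{2\Delta}$ respectively. Thus, after averaging over $S$ and using \eqref{hypothesis}, the errors in Lemmas \ref{first} and \ref{second} are $o(1)$.

Put $Q=\log q$ and $s_i=u_i/Q$, where $|u_1|=\frac12$ and $|u_2|=\frac14$. Regard the $\lambda(p)$ with $p\nmid q$ as indeterminates, so that the $\lambda(\ell)$ form a basis for the polynomials in them. Define linear functionals by
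\begin{equation}
\mathcal{L}_1(\lambda(\ell))=\ell^{-1/2-s_1},\qquad\mathcal{L}_2(\lambda(\ell))=\ell^{-1/2}\sum_{ad=\ell}a^{-s_1}d^{-s_2}.
\end{equation}
The main terms in which all signs are positive are
\begin{equation}
e^{u_1}\widetilde g(s_1)\mathcal{L}_1(WM)\qquad\text{and}\qquad e^{u_1+u_2}\widetilde g(s_1)\widetilde g(s_2)\zeta_q(1+s_1+s_2)\mathcal{L}_2(WM^2).\label{mains}
\end{equation}
By linearity we may take $W$ to be a monomial. Write $\Psi(x)=\int_{\mathbb{R}}\widehat\Psi(t)e^{-(1+it)x}\,dt$ with $\widehat\Psi$ rapidly decreasing, and put $\nu_j=1+it_j$ and $z_j=\nu_j/Q$. Then
\begin{equation}
\mathcal{L}_2(WM^2)=\iint\nu_1\nu_2\widehat\Psi(t_1)\widehat\Psi(t_2)\sum_{m_1,m_2\ge1}\frac{\mathcal{L}_2\big(W\mu_F(m_1)\mu_F(m_2)\big)}{m_1^{1/2+z_1}m_2^{1/2+z_2}}\,dt_1\,dt_2.
\end{equation}
The inner series converges absolutely and is $O(Q^{O(1)})$, so we may restrict to $|t_j|\le Q^{1/4}$. It is an Euler product over $p\nmid q$. At a prime not occurring in $W$, its factor is
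\begin{equation}
1+p^{-1-2z_1}+p^{-1-2z_2}+p^{-1-z_1-z_2}-\sum_{i,j}p^{-1-s_i-z_j}+O(p^{-3/2}).
\end{equation}
The series therefore equals
\begin{equation}
\frac{\zeta_q(1+2z_1)\zeta_q(1+2z_2)\zeta_q(1+z_1+z_2)}{\prod_{i,j}\zeta_q(1+s_i+z_j)}\,\mathcal{A}(s_1,s_2,z_1,z_2),
\end{equation}
with $\mathcal{A}$ holomorphic and bounded on a fixed neighborhood of the origin, uniformly in $q$.

At the origin, the local component of $\mathcal{L}_2$ is integration against $(1-\frac1p)L_p(\frac12,F)^2$ times the Sato--Tate measure. The two mollifiers cancel $L_p(\frac12,F)^2$, and $1-\frac1p$ is the local factor of the zeta quotient. Hence $\mathcal{A}(0)=\langle W\rangle$. In the same way, the series arising from $\mathcal{L}_1(WM)$ is $\zeta_q(1+2z_1)/\zeta_q(1+s_1+z_1)$ times $\langle W\rangle+o(1)$.

Since $\sum_{p\mid q}\frac{\log p}p\ll\log Q$, every zeta factor that occurs satisfies $\zeta_q(1+s)=(1+o(1))\frac{\varphi(q)}{qs}$. The powers of $Q\varphi(q)/q$ cancel. Using $(\nu_1+\nu_2)^{-1}=\int_0^\infty e^{-(\nu_1+\nu_2)x}\,dx$, the two expressions in \eqref{mains} become $\langle W\rangle G_1(u_1)+o(1)$ and $\langle W\rangle G_2(u_1,u_2)+o(1)$, where
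\begin{align}
G_1(u_1)&=\tfrac12e^{u_1}\big(u_1\Psi(0)-\Psi'(0)\big),\\
G_2(u_1,u_2)&=\frac{e^{u_1+u_2}}{4(u_1+u_2)}\int_0^\infty\big(\Psi''-(u_1+u_2)\Psi'+u_1u_2\Psi\big)^2\,dx.
\end{align}

We now sum over the signs and extract the $r$-th derivative in each $u_i$ by Cauchy's formula. For the first moment this gives $\E_S[W\mathcal{X}]=\langle W\rangle m_r+o(1)$, where
\begin{equation}
m_r=2G_1^{(r)}(0)=r\Psi(0)-\Psi'(0)=\int_0^\Delta(1+x)^rh(x)\,dx.
\end{equation}
For the second, put $a=u_1+u_2$ and $b=u_1u_2$. Then $G_2(u_1,u_2)+G_2(-u_1,-u_2)$ equals
\begin{equation}
\frac{\sinh a}{2a}\int_0^\infty\big((\Psi''+b\Psi)^2+a^2\Psi'^2\big)\,dx+\frac{\cosh a}2\big(\Psi'(0)^2+b\Psi(0)^2\big),
\end{equation}
and we must apply $2\partial_{u_1}^r\partial_{u_2}^r$ at the origin. For $r=0$ the result is $\int h^2+m_0^2$. For $r=1$ it is
\begin{equation}
\frac13\int_0^\infty h^2\,dx+2\int_0^\infty(\Psi'^2+\Psi\Psi'')\,dx+\Psi'(0)^2+\Psi(0)^2=\frac13\int_0^\infty h^2\,dx+m_1^2.
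\end{equation}
So $\E_S[W\mathcal{X}^2]=\langle W\rangle\big(m_r^2+\frac1{2r+1}\int h^2\big)+o(1)$, and \eqref{variance} follows. \qed

\section{The Thinnest Family}\label{thinsection}
\stepcounter{subsection}

We can now prove Theorem \ref{thin}. Let $S$ be the set of Galois conjugates of $\chi$. They are admissible and have the same parity, and there are $\varphi(\operatorname{ord}\chi)\gg q^{\alpha-\varepsilon}$ of them. For any $\xi$ of length $q^{2\Delta}$, Cauchy's inequality and Lemma \ref{meansquare} give
\begin{equation}
\frac1{\#S}\sum_{\chi'\in S}|E_{\chi'}(\xi)|\ll q^\varepsilon\big(q^{-\alpha/2}+q^{2\Delta-(1+\alpha)/2}\big).
\end{equation}
Thus \eqref{hypothesis} holds for each fixed $\Delta<\frac{1+\alpha}4$. By Lemma \ref{galois}, the proportion bounded in Proposition \ref{criterion} is exactly $1-p_r(\F_\kappa(q,\chi))$. Letting $\Delta$ approach $\frac{1+\alpha}4$ gives
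\begin{equation}
p_r(\F_\kappa(q,\chi))\ge1-\Big(\frac4{5+\alpha}\Big)^{2r+1}-\varepsilon,
\end{equation}
which is the theorem. \qed

\section{The Coset Family}\label{cosetsection}

\subsection{The Orbit Sum}
Let $q=p^k$ with $k\ge2$. Then $(\mathbb{Z}/q\mathbb{Z})^\times=U_0\times U_1$, where $U_0$ has order $p-1$ and $U_1$ consists of the residues congruent to 1 modulo $p$. A character is admissible exactly when it is primitive, that is, faithful on $U_1$.

For primitive $\chi$, let $O(\chi)$ be the set of primitive characters that agree with $\chi$ on $U_0$. They are all Galois conjugate to $\chi$, because $U_0$ and $U_1$ are cyclic of coprime orders. Let $S_\epsilon$ be the set of all primitive characters with $\chi(-1)=\epsilon$. Averaging over either set annihilates most of the sums $\K_\chi(\gamma)$, much as it does the Kloosterman sums in \cite{Hu} and \cite{Kr}.

\begin{lemma}\label{orbit}
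For any sequence $\xi$ of length $L$,
\begin{align}
\frac1{\#O(\chi)}\sum_{\chi'\in O(\chi)}E_{\chi'}(\xi)&\ll q^\varepsilon\big(pq^{-1/2}+L(p/q)^{3/2}\big),\label{orbit1}\\
\frac1{\#S_\epsilon}\sum_{\chi'\in S_\epsilon}E_{\chi'}(\xi)&\ll q^\varepsilon Lp/q^2.\label{orbit2}
\end{align}
\end{lemma}

\begin{proof}
Write $\ell=\det\gamma$. For $z\in U_0$ and $1\le i\le k$, let $N_i(z)$ count the units $y$ modulo $p^i$ that are roots of
\begin{equation}
acy^2+(ad+bc-z\ell)y+bd.\label{quadratic}
\end{equation}
Summing over all characters of $U_1$ and subtracting the unfaithful ones gives
\begin{equation}
\frac1{\#O(\chi)}\sum_{\chi'\in O(\chi)}\K_{\chi'}(\gamma)=\frac p{p-1}\sum_{z\in U_0}\chi(z)\big(N_k(z)-N_{k-1}(z)\big).\label{orbitsum}
\end{equation}
The discriminant of \eqref{quadratic} is
\begin{equation}
\mathcal{D}=\ell\big((1+z)^2\ell-4zad\big)=\ell\big((1-z)^2\ell-4zbc\big).\label{disc}
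\end{equation}
If $p\nmid\mathcal{D}$, then $N_k(z)=N_{k-1}(z)$ by Hensel's lemma. So suppose that $p\mid\mathcal{D}$.

First let $z=1$. Then $p\mid bc$ and $p\nmid ad$, and \eqref{quadratic} is $acy^2+2bcy+bd$. Put $p^e=(b,c,q)$, $b=p^eb'$ and $c=p^ec'$. If $e<k$, the polynomial divided by $p^e$ reduces modulo $p$ to $ac'y^2+b'd$, whose unit roots are simple. If there are $\rho\le2$ of them, then $N_i(1)=\rho p^e$ for all $i>e$. Thus $N_k(1)-N_{k-1}(1)$ vanishes unless $e\ge k-1$, and it is always $O(p^e)$. By \eqref{counting} with $n=bc$, the sum of $|\xi(\gamma)|$ over $p^{2e}\mid bc$ is $O(q^\varepsilon L/p^{2e})$. So $z=1$ contributes
\begin{equation}
\ll q^{-1+\varepsilon}\sum_{e=k-1}^k\frac L{p^e}\ll q^\varepsilon Lp/q^2\label{plusminus}
\end{equation}
to the left side of \eqref{orbit1}. The case $z=-1$ is the same, with $(a,d)$ in place of $(b,c)$.

Next let $z\ne\pm1$, so that $z\not\equiv\pm1\pmod p$. Then \eqref{disc} shows that $p\nmid abcd$. Completing the square, $N_i(z)$ is the number of square roots of $\mathcal{D}$ modulo $p^i$. Put $p^e=(\mathcal{D},q)$. This number is at most $2p^{e/2}$, and it is the same for all $i>e$, so again only $e\ge k-1$ matters. For each $\ell$, the condition $p^e\mid\mathcal{D}$ fixes $ad$ modulo $p^e$. By \eqref{counting}, the sum of $|\xi(\gamma)|$ over these matrices is $O(q^\varepsilon(1+L/p^e))$. All $z\ne\pm1$ together contribute
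\begin{equation}
\ll pq^{-1+\varepsilon}\sum_{e=k-1}^kp^{e/2}\Big(1+\frac L{p^e}\Big)\ll q^\varepsilon\big(pq^{-1/2}+L(p/q)^{3/2}\big).
\end{equation}
This dominates \eqref{plusminus}, and \eqref{orbit1} follows.

Finally, averaging over $S_\epsilon$ amounts to averaging \eqref{orbitsum} over the characters of $U_0$ with parity $\epsilon$. This removes every $z\ne\pm1$, so \eqref{plusminus} gives \eqref{orbit2}.
\end{proof}

\subsection{Proof of Theorems \ref{power} and \ref{coset}}
Let $\Delta_k$ be the second value in \eqref{lengths} for Theorem \ref{power}, and the third for Theorem \ref{coset}. Choose $\Delta\in[\Delta_k-2\varepsilon,\Delta_k-\varepsilon]$ to be an integer multiple of $\varepsilon$. Only finitely many values of $\Delta$ then occur, so Proposition \ref{criterion} applies uniformly in $k$.

For Theorem \ref{power}, take $S=O(\chi)$. Since $k\ge3$ we have $pq^{-1/2}\le q^{-1/6}$, and $(p/q)^{3/2}=q^{-2\Delta_k}$. So \eqref{orbit1} verifies \eqref{hypothesis}. Lemma \ref{galois} transfers the conclusion of the proposition to $\F_\kappa(q,\chi)$.

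For Theorem \ref{coset}, take $S=S_\epsilon$. Here $p/q^2=q^{-2\Delta_k}$, so \eqref{orbit2} verifies \eqref{hypothesis}. The union \eqref{cosetdef} is disjoint, because the local component of $F$ at $p$ determines $\{\chi,\overline{\chi}\}$ and the coset cannot contain both characters. By Lemma \ref{galois}, the size of $\F_\kappa(q,\chi)$ and its value of $p_r$ depend only on the restriction of $\chi$ to $U_0$. As $j\ge1$, the characters in \eqref{cosetdef} restrict equally often to each character of $U_0$ with parity $\epsilon$, and the same is true of $S_\epsilon$. Hence $1-p_r(\F_{\kappa,\epsilon}(q,p^j,\psi))$ is exactly the proportion bounded in the proposition.

In both cases $p_r\ge1-(1+\Delta_k)^{-2r-1}-O(\varepsilon)$, as claimed. \qed

\section{Proof of Corollary \ref{simul} (Simultaneous Nonvanishing)}
\stepcounter{subsection}

Twisting by $\eta$ is a bijection from $\F_2(q,\chi)$ to $\F_2(q,\chi\eta)$, and the two families have opposite root numbers. The proportion in question is therefore at least $p_0+p_1-1$, where $p_0$ refers to the even family and $p_1$ to the odd one.

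If $\chi$ has order at least $q^{7/8}$, then for large $q$ both $\chi$ and $\chi\eta$ have order at least $q^{0.87}$. Theorem \ref{thin} suffices, since $\frac{1.87}{5.87}-\big(\frac4{5.87}\big)^3>0.0021$. If $q=p^k$ with $k\ge3$, then Theorem \ref{power} gives at least $\frac13-\frac8{27}-2\varepsilon$. \qed

\section{Proof of Lemma \ref{weights} (Removal of the Weights)}\label{weightsection}
\stepcounter{subsection}

We use the zero density theorem of Kowalski and Michel, Theorem 2 of \cite{KM}. It applies to sets of $q^{O(1)}$ cuspidal representations of $\mathrm{GL}_n$ over $\mathbb{Q}$ that have conductor $q^{O(1)}$, share one archimedean component, and satisfy the Ramanujan bound at the finite places. For $\sigma\ge\frac34$ and $T\ge2$, their $L$-functions have in total $O(T^Bq^{c(1-\sigma)/(2\sigma-1)})$ zeros with $\Re(s)\ge\sigma$ and $|\Im(s)|\le T$, where $B$ and $c$ are constants.

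By \cite{GJ}, this covers the symmetric squares of the non-CM newforms of weight $\kappa$, level $q^2$ and trivial character. A symmetric square determines the form up to a quadratic twist (Theorem 4.1.2 of \cite{Ra}), so it arises from at most $2^{\omega(q)}$ of these forms. Hence there is a fixed $\sigma<1$ such that, apart from $O(q^{1/2})$ non-CM forms, $L(s,\Sym F)$ has no zero with $\Re(s)\ge\sigma$ and $|\Im(s)|\le(\log q)^3$.

A CM form in $\F_\kappa(q,\chi)$ comes from a Hecke character of $\mathbb{Q}(\sqrt{-D})$ with $D\mid q$. The character has a fixed infinity type and is unramified outside $q$. On the units at a prime above $p\mid q$, it is the composition of the norm with $\chi_p$ or $\overline{\chi}_p$. So the number of CM forms is at most $4^{\omega(q)}$ times the sum of the class numbers of these fields, which is $O(q^{1/2+\varepsilon})$.

We have $q^{-\varepsilon}\ll A(F)\ll(\log q)^4$, the lower bound coming from \cite{HL}. By \eqref{rankin}, the CM forms and the exceptional non-CM forms have total weight $O(q^{-1/3})$. For every other form, the Borel--Carath\'eodory theorem gives $\log L(s,\Sym F)\ll\log q$ in a slightly smaller rectangle. Perron's formula then yields, uniformly for $2\le P\le q^{1/10}$,
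\begin{equation}
\log\frac A{A_P}=\Sigma_P+O\Big(\frac1P\Big)+o(1),\qquad\text{where}\quad\Sigma_P=\sum_{P<p\le q^{1/10}}\frac{\lambda(p^2)}p.\label{loga}
\end{equation}
By \eqref{petersson} and \eqref{tail}, $\E_\chi[\Sigma_P^2]\ll P^{-1}+q^{-1/2}$. So $A/A_P$ tends to 1 in measure as first $q\to\infty$ and then $P\to\infty$, uniformly in $\chi$.

To pass to convergence in mean, it is enough to bound the second moments of $A$ and $A_P$. For each $2\le P\le q^{1/10}$, \eqref{loga} shows that $A\ll A_P\ll(\log P)^3$ outside a set of weight $O(1/P)$. Letting $P$ run over powers of 2, and using $A\ll(\log q)^4$ on the last exceptional set, we obtain $\E_\chi[A^2]\ll1$. For fixed $P$ we have $\E_\chi[A_P^2]=\langle A_P^2\rangle+o(1)$, and $\langle A_P^2\rangle=\prod(1+O(p^{-2}))$ is bounded independently of $P$. The lemma now follows from Cauchy's inequality. \qed

\section{Proof of Lemma \ref{meansquare} (The Mean Square Bound)}\label{schursection}
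\stepcounter{subsection}

Let $G=\mathrm{PGL}_2(\mathbb{Z}/q\mathbb{Z})$, and let $T$ be its diagonal subgroup, which has order $\varphi(q)$. Let $V_\chi$ be the space of functions $\phi$ on primitive vectors modulo $q$ that satisfy $\phi(tx)=\chi^2(t)\phi(x)$ for units $t$. The formula
\begin{equation}
(\gamma^{-1}\phi)(x)=\overline{\chi}(\det\gamma)\phi(\gamma x)
\end{equation}
makes $V_\chi$ a principal series representation of $G$, of dimension at least $q$. It is unitary for the inner product obtained by summing over $\mathbb{P}^1(\mathbb{Z}/q\mathbb{Z})$. The vector $\phi_\chi(x_1,x_2)=\chi(x_1x_2)$ is fixed by $T$, and
\begin{equation}
\|\phi_\chi\|^2=\varphi(q),\qquad\K_\chi(\gamma)=\langle\gamma^{-1}\phi_\chi,\phi_\chi\rangle.
\end{equation}
We recall the proof of a standard fact about these representations.

\begin{lemma}
For admissible $\chi$, the representation $V_\chi$ is irreducible. It is isomorphic to $V_{\chi'}$ for at most $2^{\omega(q)}$ admissible characters $\chi'$.
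\end{lemma}

\begin{proof}
It suffices to treat $q=p^k$, and we apply Mackey's criterion. The double cosets of the upper triangular subgroup are represented by $n_i=\mat10{p^i}1$ for $0\le i\le k$. The coset of $n_k$ supports an intertwining map only if $\chi'=\chi$, and that of $n_0$ only if $\chi'=\overline{\chi}$, which differs from $\chi$.

Let $0<i<k$, let $x\equiv1\pmod{p^{k-1}}$, and put $y=(x-1)/p^i$. Conjugation by $n_i$ fixes $\mat x001$ and carries $\mat xy01$ to $\mat1y0x$. An intertwining map supported on this coset would therefore force $\chi(x)=\chi'(x)=\overline{\chi}(x)$ for all such $x$. This contradicts the primitivity of $\chi^2$.
\end{proof}

By Schur's relations, each function $\K_\chi$ on $G$ is orthogonal to all but at most $2^{\omega(q)}$ of the functions $\K_{\chi'}$, and
\begin{equation}
\sum_{x\in G}|\K_\chi(x)|^2=\frac{\#G}{\dim V_\chi}\varphi(q)^2\le q^2\varphi(q)^2.
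\end{equation}
Bessel's inequality therefore gives, for any function $\Xi$ on $G$,
\begin{equation}
\sum_{\chi\ \mathrm{admissible}}\Big|\frac1q\sum_{x\in G}\Xi(x)\K_\chi(x)\Big|^2\le2^{\omega(q)}\varphi(q)^2\sum_{x\in G}|\Xi(x)|^2.\label{bessel}
\end{equation}

We may assume that $\xi$ is supported on a single range $X\le H(\gamma)<2X$. Let $N(\gamma,x)$ count the pairs $(t,t')\in T^2$ with $t\gamma t'=x$ in $G$, and choose $\Xi(x)=\varphi(q)^{-2}\sum_\gamma\xi(\gamma)N(\gamma,x)$. Since $\K_\chi$ is invariant under $T$ on both sides, \eqref{bessel} becomes
\begin{equation}
\sum_{\chi\ \mathrm{admissible}}|E_\chi(\xi)|^2\le\frac{2^{\omega(q)}}{X^2}\sum_{\gamma,\gamma'}N(\gamma,\gamma'),\label{pairs}
\end{equation}
where $\gamma$ and $\gamma'$ run over the support of $\xi$.

The residues $ad/\det\gamma$ and $bc/\det\gamma$ are constant on $T\gamma T$. Writing $\ell$ and $\ell'$ for the two determinants, $N(\gamma,\gamma')$ therefore vanishes unless
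\begin{equation}
ad\,\ell'\equiv a'd'\,\ell\quad\text{and}\quad bc\,\ell'\equiv b'c'\,\ell\pmod q.
\end{equation}
When it is nonzero it equals $N(\gamma,\gamma)$. This is the number of pairs of units $t,t'$ for which $(tt'a,tb,t'c,d)$ is a unit multiple of $(a,b,c,d)$. Modulo a prime power dividing $q$, one of $ad$ and $bc$ is a unit. If $ad$ is, then $t'=\overline{t}$ and $(t-1)b\equiv(t-1)c\equiv0$. If $bc$ is, then $t'=t$ and $(t-1)a\equiv(t-1)d\equiv0$. Consequently
\begin{equation}
N(\gamma,\gamma)\le(a,d,q)(b,c,q)\le(a,d,q)^2+(b,c,q)^2.
\end{equation}

We apply \eqref{counting} with $n=ad$ for the first square and with $n=bc$ for the second. This gives
\begin{equation}
\sum_{\gamma,\gamma'}N(\gamma,\gamma')\ll q^\varepsilon\sum_{m\mid q}m^2\,\#\{(n,\ell,n',\ell'):m^2\mid n,\ n\ell'\equiv n'\ell\ (\mathrm{mod}\ q)\},
\end{equation}
with the variables in the ranges \eqref{counting}. As $n\ne0$, there are $O(XL_X/m^2)$ choices of $(n,\ell')$. Each leaves $O(1+XL_X/q)$ values for the nonzero integer $n'\ell$, and each value has $O(q^\varepsilon)$ factorizations. The right side of \eqref{pairs} is thus
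\begin{equation}
\ll q^\varepsilon\Big(\frac{L_X}X+\frac{L_X^2}q\Big)\ll q^\varepsilon\Big(1+\frac{L^2}q\Big),
\end{equation}
and Lemma \ref{meansquare} is proved. \qed

\begin{thebibliography}{KMV}

\bibitem[Al]{Al} L.~Alp\"oge, untitled note announcing the Riemann hypothesis for Dirichlet $L$-functions, 20 November 2026, \url{https://alpo.ge/remark.pdf}.

\bibitem[BF1]{BF1} O.~Balkanova and D.~Frolenkov, \emph{Moments of $L$-functions and the Liouville--Green method}, J. Eur. Math. Soc. \textbf{23} (2021), 1333--1380.

\bibitem[BF2]{BF2} O.~Balkanova and D.~Frolenkov, \emph{Non-vanishing of automorphic $L$-functions of prime power level}, Monatsh. Math. \textbf{185} (2018), 17--41.

\bibitem[Ch]{Ch} G.~Chinta, \emph{Analytic ranks of elliptic curves over cyclotomic fields}, J. Reine Angew. Math. \textbf{544} (2002), 13--24.

\bibitem[GJ]{GJ} S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{11} (1978), 471--542.

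\bibitem[GT]{GT} B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.

\bibitem[GZ]{GZ} B.~Gross and D.~Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem[HL]{HL} J.~Hoffstein and P.~Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, with an appendix by D.~Goldfeld, J.~Hoffstein and D.~Lieman, Ann. of Math. \textbf{140} (1994), 161--181.

\bibitem[Hu]{Hu} Y.~Hu, \emph{The Petersson/Kuznetsov trace formula with prescribed local ramifications}, Amer. J. Math. \textbf{146} (2024).

\bibitem[ILS]{ILS} H.~Iwaniec, W.~Luo and P.~Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

\bibitem[IS]{IS} H.~Iwaniec and P.~Sarnak, \emph{The non-vanishing of central values of automorphic $L$-functions and Landau--Siegel zeros}, Israel J. Math. \textbf{120} (2000), 155--177.

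\bibitem[KL]{KL} A.~Knightly and C.~Li, \emph{Kuznetsov's trace formula and the Hecke eigenvalues of Maass forms}, Mem. Amer. Math. Soc. \textbf{224} (2013), no.~1055.

\bibitem[KM]{KM} E.~Kowalski and P.~Michel, \emph{Zeros of families of automorphic $L$-functions close to 1}, Pacific J. Math. \textbf{207} (2002), 411--431.

\bibitem[KMV]{KMV} E.~Kowalski, P.~Michel and J.~VanderKam, \emph{Non-vanishing of high derivatives of automorphic $L$-functions at the center of the critical strip}, J. Reine Angew. Math. \textbf{526} (2000), 1--34.

\bibitem[Kr]{Kr} M.~Kroesche, \emph{Low-lying zeros of a thin family of automorphic $L$-functions in the level aspect}, arXiv preprint, August 2023.

\bibitem[Mu]{Mu} C.~Mujdei, \emph{An asymptotic formula for a cubic moment of $GL_2$ $L$-functions}, arXiv:2609.13095.

\bibitem[PY]{PY} I.~Petrow and M.~P.~Young, \emph{The Weyl bound for Dirichlet $L$-functions of cube-free conductor}, Ann. of Math. \textbf{192} (2020), 437--486.

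\bibitem[PY2]{PY2} I.~Petrow and M.~P.~Young, \emph{The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. \textbf{172} (2023), 1879--1960.

\bibitem[Ra]{Ra} D.~Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$}, Ann. of Math. \textbf{152} (2000), 45--111.

\bibitem[Ro]{Ro} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984), 409--423.

\bibitem[Sh]{Sh} G.~Shimura, \emph{On the periods of modular forms}, Math. Ann. \textbf{229} (1977), 211--221.

\bibitem[WYZ]{WYZ} Z.~Wei, L.~Yang and S.~Zhao, \emph{Relative trace formula and uniform non-vanishing of central $L$-values of Hilbert modular forms}, arXiv:2410.09593.

\end{thebibliography}

\end{document}
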